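\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{cor}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[fact]{Remark}
\newtheorem{defin}[fact]{Definition}
\newtheorem{question}[fact]{Question}
\newtheorem{example}[fact]{Example}

\title{Factors of Hilbert-representable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05. Secondary: 22A15, 22A25, 22F50, 03C45, 46B07.}
\keywords{Hilbert-representable, factor, weakly almost periodic, inverse semigroup, Rademacher type, oligomorphic, Cantor--Bendixson rank}

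\begin{document}

\begin{abstract}
We solve Megrelishvili's factor problem: a factor of a Hilbert-representable dynamical system need not be Hilbert-representable. For the integers, and for the unitary group, there are such factors on which every representation on a Banach space of non-trivial type is constant. For an arbitrary topological group, if all factors of a semitopological semigroup compactification $S$ are Hilbert-representable, then $S$ is an inverse semigroup. We prove the converse under a finiteness condition on the idempotents. We also answer the other two numbered questions of Ben Yaacov, Ibarluc\'ia and Tsankov's paper on Eberlein oligomorphic groups. We determine the pro-oligomorphic groups whose weakly almost periodic ambits are all zero-dimensional, and we construct an oligomorphic group with countable ambits of arbitrarily large countable Cantor--Bendixson rank.
\end{abstract}

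\maketitle
\tableofcontents

\section*{Introduction}

One way to measure the complexity of a compact dynamical system is to ask on which Banach spaces it can be made linear. This is the point of view of the representation theory developed by Glasner and Megrelishvili (see \cite{GM}).

\begin{defin}
Let a topological group $G$ act continuously on a compact space $X$. A \emph{representation} of $X$ on a Banach space $V$ consists of a strongly continuous action of $G$ on $V$ by linear isometries and a weak$^*$-continuous equivariant map $\iota$ from $X$ to the unit ball of $V^*$. It is \emph{faithful} if $\iota$ is injective and \emph{trivial} if $\iota$ is constant. The system is \emph{Hilbert-representable} if it has a faithful representation on a Hilbert space.
\end{defin}

For metrizable systems, faithful representability on a reflexive, an Asplund or a Rosenthal space is equivalent to an intrinsic dynamical property: weak almost periodicity (WAP), hereditary non-sensitivity and tameness, respectively. Each of these properties passes to factors. Megrelishvili asked whether Hilbert-representability does too \cite[Question~7.6]{Meg}. The problem was studied by Glasner and Weiss \cite{GW} for $G=\mbZ$, and it appears again as \cite[Question~5.12.3]{GM} and \cite[Question~1.7]{BIT}.

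The closest earlier result is due to Ben Yaacov, Ibarluc\'ia and Tsankov \cite[Theorem~4.8]{BIT}. They gave a positive answer for the ambits of \emph{pro-oligomorphic} groups, that is, automorphism groups of many-sorted $\aleph_0$-categorical structures. We show that the answer in general is negative, even if one allows every uniformly convex space.

\begin{theorem}\label{i:type}
Let $G$ be $\mbZ$ or $U(\ell^2)$. There is a metrizable Hilbert-representable $G$-ambit with a factor $Y$, not a single point, such that every representation of $Y$ on a Banach space of non-trivial type is trivial.
\end{theorem}

For the unitary group, $Y$ is the unit ball of $\ell^2$ with the ball of radius $1/2$ collapsed to a point. Thus the factor theorem of \cite{BIT} does not extend to automorphism groups of separably categorical metric structures. For $\mbZ$, we also give a countable subshift that answers the original question (Example~\ref{ex:subshift}).

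In \cite{BIT}, the Hilbert compactification $H(G)$ of a pro-oligomorphic group is shown to be an inverse semigroup. Our second result shows that this algebraic property is what governs the factor problem. Call an idempotent $k$ of a semigroup \emph{finite} if only finitely many idempotents $e$ satisfy $e=ek=ke$.

\begin{theorem}\label{i:inverse}
Let $S$ be a metrizable semitopological semigroup compactification of a topological group $G$. Consider the following conditions:
\begin{enumerate}
\item Every factor of $S$ is Hilbert-representable.
\item $S$ is an inverse semigroup.
\end{enumerate}
Then (1) implies (2). If the identity of $S$ is a limit of finite idempotents, the conditions are equivalent.
\end{theorem}

The first implication is elementary. The second contains the factor theorem of \cite{BIT}, and it also applies to connected groups. Its proof builds the Hilbert space directly from the semigroup.

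Two further questions are raised in \cite{BIT}. For pro-oligomorphic $G$, all factors of $H(G)$ are zero-dimensional, and \cite[Question~4.5]{BIT} asks whether this holds for the WAP compactification $W(G)$. For an open subgroup $V\leq G$, let $W(G/V)$ be the factor of $W(G)$ given by the WAP functions that are constant on each coset $gV$.

\begin{theorem}\label{i:dim}
Let $G$ be a pro-oligomorphic group. If $W(G/V)$ is countable for every open subgroup $V$, then every factor of $W(G)$ is zero-dimensional. Otherwise, some factor of $W(G)$ contains a copy of the Hilbert cube.
\end{theorem}

\begin{cor}\label{i:stable}
Let $M$ be a stable $\aleph_0$-categorical structure and let $G=\Aut(M)$. Then $M$ is $\aleph_0$-stable if and only if every factor of $W(G)$ is zero-dimensional.
\end{cor}

Hrushovski's stable pseudoplane \cite{Hru,Wag} therefore gives a negative answer.

Finally, the countable Hilbert-representable ambits of a Roelcke precompact group have finite Cantor--Bendixson rank, and \cite[Question~4.13]{BIT} asks whether all countable ambits of pro-oligomorphic groups do. We show that they can have ranks as large as those found by Akin and Glasner \cite{AG} for WAP actions of $\mbZ$.

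\begin{theorem}\label{i:rank}
There is an oligomorphic group that has, for each countable ordinal $\alpha$, a countable ambit of Cantor--Bendixson rank at least $\alpha$.
\end{theorem}

We do not settle the broader problem, also discussed in \cite{BIT}, of whether $\aleph_0$-stability of a separably categorical metric structure is equivalent to Hilbert-representability of the Roelcke compactification of its automorphism group.

\noindent\hrulefill

\section{Preliminaries}

\subsection{Ambits and semigroups}

We follow the terminology of \cite{BIT}. An \emph{ambit} is a compact Hausdorff $G$-space $X$ with a point $x_0$ whose orbit is dense. Its \emph{enveloping semigroup} is the closure of the image of $G$ in $X^X$. A semitopological semigroup compactification $S$ is an ambit with base point $1$, and it is its own enveloping semigroup. If $X$ is a factor of $S$, the action of $G$ extends to a separately continuous action of $S$ on $X$, and $Sx=\overline{Gx}$ for all $x\in X$.

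If $Z\subset X$ is non-empty, closed and invariant, $X/Z$ denotes the factor obtained by collapsing $Z$ to a point.

A semigroup is \emph{inverse} if for each $s$ there is a unique $s^*$ with $ss^*s=s$ and $s^*ss^*=s^*$. Equivalently, $s\in sSs$ for all $s$, and the idempotents commute \cite[Theorem~5.1.1]{How}. In that case, $ses^*$ is idempotent whenever $e$ is. We will also use Ellis's lemma: a non-empty compact semitopological semigroup contains an idempotent.

\subsection{Equicontinuity and invariant measures}

Let $X$ be a metrizable factor of a semitopological semigroup compactification $S$. Fix a compatible metric $d$ and put
\[
d_G(x,y)=\sup_{g\in G}d(gx,gy).
\]
This is a $G$-invariant metric, and $d_G(sx,sy)\leq d_G(x,y)$ for every $s\in S$. The following is well known.

\begin{fact}\label{f:equi}
Let $x\in X$ and $\epsilon>0$. Then $x$ has a neighbourhood in $Sx$ of $d_G$-diameter less than $\epsilon$.
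\end{fact}
\begin{proof}
By Namioka's theorem \cite{Nam}, there is $y\in Sx$ such that the separately continuous map $S\times Sx\to Sx$ is jointly continuous at every point of $S\times\{y\}$. As $S$ is compact, $y$ has a neighbourhood in $Sx$ of $d_G$-diameter less than $\epsilon$. The set of points with this property is open and $G$-invariant, so it contains $x$.
\end{proof}

We also need Haar measure in the following form, a special case of a theorem of Steinlage \cite{Ste} (see also \cite[441C]{Fre}).

\begin{fact}\label{f:haar}
Suppose that a group acts by isometries on a non-empty locally compact metric space, with all orbits dense. Then it preserves a Radon measure of full support.
\end{fact}

\subsection{Spaces of non-trivial type}

A Banach space has \emph{non-trivial type} if and only if it does not contain the spaces $\ell_1^n$ uniformly. The class contains all uniformly convex spaces, and it is closed under duals and complexification.

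Consider the group $\{\pm1\}^n$ with its uniform probability measure. For $z\in\mathbb{C}$ and a vector-valued function $F$ on this group, let
\[
p_z(\eta)=\prod_{k\leq n}\frac{1+e^{-z}\eta_k}{2},\qquad
T_zF(\varepsilon)=\sum_{\eta}p_z(\eta)F(\varepsilon\eta).
\]
We use Pisier's holomorphy theorem \cite{Pis}.

\begin{fact}\label{f:pisier}
Let $B$ be a complex Banach space of non-trivial type. There are $\theta>0$ and $C<\infty$ such that $T_z$ has norm at most $C$ on $L^2(\{\pm1\}^n;B)$, for all $n$ and all $z\neq0$ with $|\arg z|<\theta$.
\end{fact}

\noindent\hrulefill

\section{Factors that are not representable}

\subsection{A general obstruction}

The obstruction comes from the fact that a self-adjoint operator has the same kernel as its square.

\begin{theorem}\label{t:necessary}
Let $X$ be a Hilbert-representable ambit of a topological group $G$. If its enveloping semigroup is not an inverse semigroup, then $X$ has a factor containing two points that no representation on a Hilbert space separates.
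\end{theorem}
\begin{proof}
Identify $X$ with a weakly compact subset of a Hilbert space $\mcH$, invariant under a unitary representation $\pi$. We may assume that $X$ spans a dense subspace. The enveloping semigroup is then the closure $S$ of $\pi(G)$ in the weak operator topology, and it is closed under adjoints.

Some $p\in S$ is not a partial isometry. Otherwise, $s=ss^*s$ for all $s\in S$. Moreover, the idempotents of $S$, being contractions, are orthogonal projections, and two orthogonal projections whose product is a partial isometry commute. So $S$ would be inverse.

Let $a=p^*p\in S$. Then $0\leq a\leq1$ and $a^2\neq a$, so there is $\xi\in X$ with $a^2\xi\neq a\xi$. By the spectral theorem, $\|a^2\xi\|<\|a\xi\|$. The set
\[
Z=\{x\in X:\|x\|\leq\|a^2\xi\|\}
\]
is weakly closed and invariant. It contains $a^2\xi$ and $a^3\xi$, but not $a\xi$. Thus $a\xi$ and $a^2\xi$ have distinct images in $X/Z$.

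Consider a representation of $X/Z$ on a Hilbert space $\mcH'$, with unitary representation $\pi'$, and let $j\colon X\to\mcH'$ be the composite map. Choose a net $(g_i)$ such that $\pi(g_i)\to p$ and $\pi'(g_i)$ converges weakly, say to $q$. Then $\pi(g_i^{-1})\to p^*$ and $\pi'(g_i^{-1})\to q^*$. By equivariance and continuity,
\[
j(px)=qj(x),\qquad j(p^*x)=q^*j(x)\qquad(x\in X).
\]
Hence $j(ax)=bj(x)$, where $b=q^*q$ is self-adjoint.

Put $\zeta=j(\xi)-j(a\xi)$. As $j$ is constant on $Z$, we have $b^2\zeta=0$. Therefore $b\zeta=0$, that is, $j(a\xi)=j(a^2\xi)$.
\end{proof}

Taking $X=S$ proves the implication $(1)\Rightarrow(2)$ of Theorem~\ref{i:inverse}.

\begin{cor}\label{c:partial}
Suppose that $G$ has a continuous unitary representation $\pi$ such that the weak closure of $\pi(G)$ contains an operator that is not a partial isometry. Then the Hilbert-representable $G$-ambits are not closed under factors.
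\end{cor}
\begin{proof}
Let $p$ be such an operator and choose a unit vector $\xi$ with $pp^*p\xi\neq p\xi$. The preceding proof applies to the weak closure of $\pi(G)\xi$.
\end{proof}

A similar argument works for a very small system.

\begin{example}\label{ex:subshift}
Let $\Lambda=\{\pm4^k:k\geq1\}$ and let $Y\subset\{0,1\}^{\mbZ}$ be the orbit closure of $\mathbf{1}_\Lambda$. It consists of the shifts of $\mathbf{1}_\Lambda$, the shifts of $\mathbf{1}_{\{0\}}$, and the fixed point $\mathbf{0}$.

For $0<r\leq1/2$, consider the Riesz product $\mu_r=\prod_{k\geq1}(1+2r\cos4^k\theta)$. We have $\hat\mu_r(n)=r^l$ if $n$ is a sum of $l$ terms $\pm4^k$ with distinct exponents, and $\hat\mu_r(n)=0$ otherwise. This gives the classical estimate
\[
\|r^{-1}(\hat\mu_r-\mathbf{1}_{\{0\}})-\mathbf{1}_\Lambda\|_\infty\leq r.
\]
Thus $\mathbf{1}_\Lambda$ is a uniform limit of unitary matrix coefficients, and $Y$ is a factor of a Hilbert-representable $\mbZ$-ambit by \cite[Remark~1.6]{BIT}.

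Let $(\pi,\iota)$ be a representation of $Y$ on a Hilbert space, and let $p$ be a weak cluster point of the operators $\pi(4^k)$. It is normal, since it belongs to the abelian von Neumann algebra generated by $\pi(\mbZ)$. For $\zeta=\iota(\mathbf{1}_\Lambda)-\iota(\mathbf{0})$, we have $p\zeta=\iota(\mathbf{1}_{\{0\}})-\iota(\mathbf{0})$ and $p^2\zeta=0$. Normality gives $p\zeta=0$, so $\iota$ is not injective.
\end{example}

\subsection{Factors with no representations of non-trivial type}

When the enveloping semigroup contains all changes of sign, matrix coefficients are analytic along rays. This yields a much stronger conclusion.

\begin{theorem}\label{t:type}
Let $\mu$ be a standard atomless probability measure and let $\pi$ be a continuous unitary representation of $G$ on $L^2(\mu)$. Suppose that the weak closure $S$ of $\pi(G)$ contains multiplication by every measurable function with values in $\{\pm1\}$. Let
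\[
X=S\mathbf{1},\qquad Z=\{x\in X:\|x\|\leq1/2\}.
\]
Then $\emptyset\neq Z\neq X$, and every representation of $X/Z$ on a Banach space of non-trivial type is trivial.
\end{theorem}
\begin{proof}
For each $n$, take a partition $A_1,\dots,A_n$ into sets of measure $1/n$. For $\eta\in\{\pm1\}^n$, let $f_\eta=\sum_k\eta_k\mathbf{1}_{A_k}$, viewed as an element of $S$.

Fix $x\in X$ and $t>0$. Under the probability measure $p_t$, the signs $\eta_k$ are independent, with mean $e^{-t}$. So for $y\in L^2(\mu)$, the random variable $\langle f_\eta x,y\rangle$ has mean $e^{-t}\langle x,y\rangle$ and variance at most
\[
\sum_k\Big|\int_{A_k}x\bar y\,d\mu\Big|^2
\leq\|x\bar y\|_1\max_k\int_{A_k}|x\bar y|\,d\mu.
\]
This tends to $0$ as $n\to\infty$. Hence
\begin{equation}\label{e:prob}
f_\eta x\longrightarrow e^{-t}x\quad\text{in probability, for the weak topology.}
\end{equation}
In particular $e^{-t}x\in X$, so $Z\neq\emptyset$. Clearly $\mathbf{1}\notin Z$.

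Now take a representation of $X/Z$ on a space $V$ of non-trivial type. After complexifying, we may assume that $V$ is complex. Let $j\colon X\to V^*$ be the composite map. The linear contractions of $V^*$ form a compact set for pointwise weak$^*$ convergence. So for each $s\in S$, taking a cluster point of the isometries associated to a net converging to $s$, we get a contraction $\sigma_s$ of $V^*$ with $j(sy)=\sigma_sj(y)$ for all $y\in X$.

Define $F_n(\varepsilon)=j(f_\varepsilon x)$, and let $\bar1$ be the identity of $\{\pm1\}^n$. Since $\sigma_{f_\varepsilon}F_n(\varepsilon\eta)=F_n(\eta)$, we have
\[
T_zF_n(\bar1)=\sigma_{f_\varepsilon}T_zF_n(\varepsilon)\qquad\text{for every }\varepsilon.
\]
Let $\theta$ and $C$ be given by Fact~\ref{f:pisier} for $V^*$. On the sector $|\arg z|<\theta$,
\[
\|T_zF_n(\bar1)\|\leq\min_\varepsilon\|T_zF_n(\varepsilon)\|\leq\|T_zF_n\|_{L^2}\leq C.
\]

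Fix $v\in V$. The functions $h_n(z)=\langle v,T_zF_n(\bar1)\rangle$ are holomorphic and uniformly bounded on the sector. By \eqref{e:prob}, they converge at each real $t>0$ to $h(t)=\langle v,j(e^{-t}x)\rangle$. By Vitali's theorem, $h$ is real-analytic on $(0,\infty)$. For $t\geq\log2$ we have $e^{-t}x\in Z$, so $h$ is constant there, and hence everywhere. Letting $t\to0$ gives $\langle v,j(x)\rangle=\langle v,j(x/2)\rangle$. Thus $j(x)$ is the value that $j$ takes on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:type}]
For the unitary group, apply Theorem~\ref{t:type} to the identity representation on $L^2(\mu)\cong\ell^2$.

For $\mbZ$, we use a Kronecker set, as in West's construction \cite{West} of monothetic semigroups with many idempotents. There is a Cantor set $K$ in the unit circle on which every continuous unimodular function is a uniform limit of functions $z\mapsto z^n$ \cite[\S5.2]{Rud}. Let $\mu$ be an atomless probability measure on $K$, and let $\pi(n)$ be multiplication by $z^n$. Every $\{\pm1\}$-valued measurable function on $K$ is a limit in measure of continuous ones, so Theorem~\ref{t:type} applies.
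\end{proof}

\begin{rem}
In the last example, $\frac12I$ is in the weak closure of $\pi(\mbZ)$. Inducing $\pi$, we see that Corollary~\ref{c:partial} applies to every discrete group with an element of infinite order.

Type cannot be replaced by cotype in Theorem~\ref{i:type}. Indeed, a continuous function $f\colon Y\to[0,1]$ on a $\mbZ$-system gives the representation $y\mapsto(f(ny))_{n\in\mbZ}$ on $\ell^1(\mbZ)$.
\end{rem}

\noindent\hrulefill

\section{Factors of inverse semigroups}

In this section we prove the implication $(2)\Rightarrow(1)$ of Theorem~\ref{i:inverse}. We fix a semitopological semigroup compactification $S$ of $G$ that is an inverse semigroup, and we assume that $1$ is in the closure of the set of finite idempotents. We also fix a metrizable factor $(X,x_0)$ of $S$. No continuity of the map $s\mapsto s^*$ will be used.

Let $E$ be the commutative semigroup of idempotents of $S$. For $u,x\in X$, write $u\leq x$ if $u\in Ex$. This is a $G$-invariant partial order. Call $u$ \emph{finite} if $Eu$ is finite. If $k$ is a finite idempotent, then $kx$ is finite for every $x$. The idea is to represent a point by the set of finite points below it.

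\begin{lem}\label{l:separate}
If $x\neq y$ in $X$, some finite point lies below exactly one of $x$ and $y$.
\end{lem}
\begin{proof}
Choose a finite idempotent $k$ with $kx\neq ky$. If $kx\leq y$, say $kx=ey$, then $kx=eky\leq ky$. Likewise, $ky\leq x$ implies $ky\leq kx$. So one of $kx$ and $ky$ is as required.
\end{proof}

For the next three lemmas, fix a finite point $u$ and let
\[
K=Su,\qquad O=\{v\in K:Sv=K\}.
\]
The set $K\setminus O$ is $S$-invariant.

\begin{lem}\label{l:open}\
\begin{enumerate}
\item For $v\in O$ and $s\in S$, we have $sv\in O$ if and only if $s^*sv=v$.
\item $O$ is open in $K$, and there is $\epsilon>0$ such that $d_G(v,w)\geq\epsilon$ for all $v\in O$ and $w\in K\setminus O$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $s^*sv=v$, then $v\in Ssv$, so $sv\in O$. Conversely, if $sv\in O$, then $\{r\in Ss:rv=v\}$ is a non-empty compact subsemigroup. Let $e$ be an idempotent in it. Since $e\in Ss$, we have $es^*s=e$, whence
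\[
s^*sv=s^*sev=es^*sv=ev=v.
\]

(2) By (1), no point $u'<u$ belongs to $O$. Also by (1), if $su\notin O$, then $u'=s^*su$ satisfies $u'<u$ and $su=su'$. Therefore $K\setminus O=\bigcup_{u'<u}Su'$, a finite union of compact sets.

If this set is non-empty, its $d_G$-distance to $u$ is some $\epsilon>0$. Given $v\in O$ and $w\in K\setminus O$, choose $s$ with $sv=u$. Then $d_G(v,w)\geq d_G(u,sw)\geq\epsilon$.
\end{proof}

For $x\in X$, put $F(x)=\{v\in O:v\leq x\}$.

\begin{lem}\label{l:finite}
The set $F(x_0)$ is finite. For every $s\in S$, the map $v\mapsto sv$ is a bijection from $\{v\in F(x_0):sv\in O\}$ onto $F(sx_0)$.
\end{lem}
\begin{proof}
Let $\epsilon$ be as in Lemma~\ref{l:open}. By Fact~\ref{f:equi}, there is a finite idempotent $k$ with $d_G(kx_0,x_0)<\epsilon$. If $v=ex_0\in F(x_0)$, with $e\in E$, then
\[
d_G(kv,v)=d_G(ekx_0,ex_0)<\epsilon.
\]
Hence $kv\in O$, and so $kv=v$ by Lemma~\ref{l:open}(1). Thus $F(x_0)$ is contained in the finite set $Ekx_0$.

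If $v=ex_0$, then $sv=(ses^*)sx_0\leq sx_0$, so the map in the statement is well defined. It is injective because $s^*sv=v$ on its domain. Finally, let $w=esx_0\in F(sx_0)$ and put $v=s^*w$. Then $v=(s^*es)x_0\leq x_0$ and $sv=w$. Since $v\in K$ and $sv\in O$, we have $v\in O$.
\end{proof}

\begin{lem}\label{l:rep}
Suppose that $u\leq x$ and $u\not\leq y$. Then some representation of $X$ on a Hilbert space separates $x$ from $y$.
\end{lem}
\begin{proof}
The space $O$ is locally compact, and $d_G$ induces its topology by Fact~\ref{f:equi}. The group $G$ acts on it by isometries, with dense orbits. Let $m$ be the measure given by Fact~\ref{f:haar}.

Choose $r>0$ so that the closed ball of radius $3r$ around $u$ in $O$ is compact and misses the finite set $F(y)$. As $Gu$ is dense, every closed ball of radius $2r$ in $O$ is compact. Define $\psi\colon K\to L^2(O,m)$ by
\[
\psi(v)=\max\bigl(0,\,r-d_G(v,\cdot)\bigr)\quad\text{for }v\in O,\qquad
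\psi(v)=0\quad\text{otherwise.}
\]
The map $\psi$ is equivariant and norm-continuous on $O$, so $\|\psi\|$ is constant on $O$. The action of $G$ on the closed span $\mcH$ of $\psi(O)$ is a continuous unitary representation.

The closed $r$-neighbourhood of a compact subset of $O$ is compact. Hence, if $v_n\in O$ converges to a point of $K\setminus O$, the support of $\psi(v_n)$ eventually misses any given compact subset of $O$, and $\psi(v_n)\to0$ weakly. This shows that $\psi$ is weakly continuous on $K$.

Now define an equivariant map $\iota\colon X\to\mcH$ by
\[
\iota(z)=\sum_{v\in F(z)}\psi(v).
\]
By Lemma~\ref{l:finite},
\[
\iota(sx_0)=\sum_{v\in F(x_0)}\psi(sv),
\]
which is a bounded, weakly continuous function of $s$. Since $s\mapsto sx_0$ is a quotient map, $\iota$ is weakly continuous.

The continuous function $\iota(x)$ is positive at $u$, whereas $\iota(y)$ vanishes there. As $m$ has full support, $\iota(x)\neq\iota(y)$ in $\mcH$.
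\end{proof}

\begin{theorem}\label{t:sufficient}
The ambit $X$ is Hilbert-representable.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:separate} and~\ref{l:rep}, the representations of $X$ on Hilbert spaces separate points. Each one separates an open set of pairs, and $X^2$ is second countable, so countably many suffice. Their direct sum, suitably rescaled, is faithful.
\end{proof}

This completes the proof of Theorem~\ref{i:inverse}.

\begin{rem}
The condition on idempotents holds trivially if $S$ has only finitely many, as is the case for the one-point compactification of a locally compact group.

It also holds for $H(G)$ when $G=\Aut(M)$ is pro-oligomorphic. By \cite[Theorem~3.10]{BIT}, the idempotents are the identity maps of the algebraically closed subsets of $M^{\mathrm{eq}}$. So it suffices to see that $A=\acl(a)$ has finitely many algebraically closed subsets when $a$ is a finite tuple.

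By Neumann's lemma, each such subset is $A\cap\acl(a')$ for some $a'\equiv a$ in an elementary extension. Hence there are finitely many up to the group of elementary permutations of $A$ fixing $a$. This group has finite orbits on $A$, so it cannot map a set to a proper subset of itself. Chains of algebraically closed subsets of $A$ are therefore finite. Thus each such subset is the algebraic closure of a finite set, and has finitely many conjugates.
\end{rem}

\begin{question}
If $H(G)$ is an inverse semigroup, must all its metrizable factors be Hilbert-representable?
\end{question}

\noindent\hrulefill

\section{Weakly almost periodic ambits of pro-oligomorphic groups}

\subsection{Dimension}

Let $G$ be pro-oligomorphic and write $W=W(G)$, which is metrizable. We identify functions in $\WAP(G)$ with their extensions to $W$.

Fix an open subgroup $V$. Let $\kappa\colon W\to Q$ be the quotient map corresponding to the algebra
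\[
\{f\in\WAP(G):f(vg)=f(g)\text{ for all }v\in V,\ g\in G\}.
\]
Inversion in $G$ induces a homeomorphism between $Q$ and $W(G/V)$.

The closure $\overline V$ of $V$ in $W$ is a compact semitopological semigroup with a dense subgroup. Its minimal ideal is therefore a compact topological group $L$ (see \cite{BJM}). Let $e$ be the identity of $L$.

\begin{lem}\label{l:maps}
There are only finitely many distinct maps $W\to Q$ of the form $t\mapsto\kappa(get)$, with $g\in G$. The one given by $g=1$ is $\kappa$.
\end{lem}
\begin{proof}
The second statement holds because $e\in\overline V$.

For $f\in C(Q)$ and $t\in W$, define $h(g)=f(\kappa(get))$, a bounded function on $V\backslash G$. By Ellis's joint continuity theorem, the right action of $L$ on $We$ is jointly continuous. For $v\in V$ we have $ve\in L$ and $gve=(ge)(ve)$. It follows that the functions $g\mapsto h(gv)$, for $v\in V$, form a norm-precompact set. Hence
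\[
\rho_h(Vg,Vg')=\sup_{v\in V}|h(gv)-h(g'v)|
\]
is a totally bounded pseudometric on $V\backslash G$, invariant under the right action of $V$.

Since $G$ is pro-oligomorphic, $V$ has finitely many orbits on $(V\backslash G)^2$. So $\rho_h$ takes finitely many values, and $\{\rho_h=0\}$ is a $V$-invariant equivalence relation with finitely many classes. For the same reason, there are only finitely many $V$-invariant equivalence relations on $V\backslash G$. The intersection of the relations $\{\rho_h=0\}$, over all $f$ and $t$, thus has finitely many classes. The map $t\mapsto\kappa(get)$ depends only on the class of $Vg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:dim}]
Suppose first that all the spaces $W(G/V)$ are countable. Then each WAP function fixed by an open subgroup has countable range on $W$. These functions are dense in the algebra of any factor of $W$ \cite[Lemma~4.3]{BIT}, so they separate its points. As in \cite[Theorem~4.4]{BIT}, it follows that the factor is totally disconnected, and hence zero-dimensional.

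Now suppose that $Q$ is uncountable for some $V$. Let $\kappa=\kappa_1,\dots,\kappa_n$ be the maps of Lemma~\ref{l:maps}. The range of a Borel section of $\kappa$ is an uncountable Borel set, so there is a Cantor set $C\subset W$ on which $\kappa$ is injective.

If $\kappa_i$ and $\kappa$ differ at a point of $C$, replace $C$ by a relatively clopen neighbourhood of that point on which their images are disjoint. After finitely many such steps, each $i$ satisfies
\[
\kappa_i|_C=\kappa|_C\qquad\text{or}\qquad\kappa_i(C)\cap\kappa(C)=\emptyset.
\]

Let $I=[0,1]^\omega$ and choose a continuous surjection $\gamma\colon C\to I$. By Tietze's theorem, there is a continuous $f\colon Q\to I$ such that $f\circ\kappa=\gamma$ on $C$, and $f=0$ on each $\kappa_i(C)$ that is disjoint from $\kappa(C)$. The map
\[
\Phi\colon W\to I^G,\qquad\Phi(s)=\bigl(f(\kappa(gs))\bigr)_{g\in G}
\]
is continuous and intertwines the action of $G$ with the shift. Its image is thus a factor of $W$.

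There is a set $N\subset G$, containing $1$, such that for every $t\in C$ the point $\Phi(et)$ has coordinate $\gamma(t)$ on $N$ and $0$ elsewhere. So $\Phi(eC)$ is homeomorphic to $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{i:stable}]
The open subgroups of $G$ are the stabilizers $G_a$ of imaginaries $a$. As $M$ is stable, the WAP functions on $G/G_a$ are the uniform limits of the $M$-definable functions on the orbit $Ga$ \cite[\S5]{BT}. Hence $W(G/G_a)$ is the space of types over $M$ that extend the type of $a$. All these spaces are countable exactly when $M$ is $\aleph_0$-stable.
\end{proof}

\subsection{Cantor--Bendixson rank}

To prove Theorem~\ref{i:rank}, we build a set of points together with a forest of nested ``cells'', in which incomparable cells are almost disjoint. The construction is a variant of Hrushovski's \cite{Hru}; see also \cite{Wag,Eva}.

Let $T$ be the set of non-empty finite sequences of natural numbers, and fix an injection $w\colon T\to\{1,2,\dots\}$. We consider structures with a sort $P$ of \emph{points} and, for each $t\in T$, a sort $C_t$ of \emph{cells}. For $c\in C_t$, write $w(c)=w(t)$ and $|c|=|t|$.

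If $|t|\geq2$, there is a \emph{parent} function $C_t\to C_{t^-}$, where $t^-$ is $t$ without its last entry. There is an incidence relation between points and cells, and a point incident to a cell must be incident to its parent. Substructures are closed under parents, and $\langle c\rangle$ denotes the set consisting of $c$ and its ancestors. Two cells are \emph{comparable} if they are equal or one is an ancestor of the other.

For a finite structure $A$, define
\[
\delta(A)=|P(A)|+\sum_{c\in A}w(c)-\sum_{(p,c)}2\cdot3^{-|c|},
\]
where the last sum runs over the incident pairs in $A$. A substructure $A\subset B$ is \emph{closed}, written $A\leq B$, if $\delta(A')>\delta(A)$ for every finite substructure $A'$ with $A\subsetneq A'\subset B$.

The function $\delta$ is submodular, with the usual consequences:
\begin{itemize}
\item If $A\leq B$ and $D\subset B$, then $A\cap D\leq D$.
\item The relation $\leq$ is transitive, and the intersection of two closed substructures is closed.
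\item If $A\leq B_1$ and $A\leq B_2$, then $B_1$ and $B_2$ are closed in their \emph{free amalgam}, the disjoint union over $A$ with no further incidences.
\end{itemize}

A \emph{flag} consists of some $\langle c\rangle$ and one point incident to $c$. We have $w(c)>2\cdot3^{-|c|}$ and
\begin{equation}\label{e:sum}
1-\sum_{i=1}^k2\cdot3^{-i}=3^{-k}>0,
\end{equation}
so every substructure of a flag is closed.

Let $\mcK$ be the smallest class that contains the flags and is closed under isomorphisms, closed substructures, and free amalgams over closed substructures.

\begin{lem}\label{l:bounded}
If $A\in\mcK$, then $\emptyset\leq A$. For each $N$, only finitely many $A\in\mcK$, up to isomorphism, satisfy $\delta(A)\leq N$.
\end{lem}
\begin{proof}
Every $A\in\mcK$ has the following properties:
\begin{enumerate}
\item[(a)] $\emptyset\leq A$, and $\langle c\rangle\leq A$ for each cell $c\in A$.
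\item[(b)] Each $D\leq A$ embeds in a flag or is the union of two proper closed substructures.
\end{enumerate}
Indeed, both hold for flags and pass to closed substructures. Property (a) passes to free amalgams by transitivity. If $D$ is closed in the free amalgam of $B_1$ and $B_2$, it is the union of the closed sets $D\cap B_1$ and $D\cap B_2$. Either both are proper, or (b) for some $B_i$ applies.

Suppose that $\delta(A)\leq N$. By (a), each cell of $A$ satisfies $w(c)\leq\delta(\langle c\rangle)\leq N$. So the cells of $A$ lie in a finite set of sorts that depends only on $N$. Let $l$ bound the lengths of the corresponding sequences.

On substructures of $A$, the function $3^l\delta$ has non-negative integer values, and it drops strictly on passing to a proper closed substructure. By (b) and induction,
\[
|D|\leq(l+1)\,2^{3^l\delta(D)}\qquad\text{for all }D\leq A.
\]
This bounds the size of $A$.
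\end{proof}

Let $M$ be the Fra\"iss\'e limit of $(\mcK,\leq)$. It is the union of a countable chain of closed substructures from $\mcK$, and isomorphisms between its finite closed substructures extend to automorphisms. It has the \emph{extension property}: if $A\leq M$ and $A\leq B\in\mcK$, then $B$ embeds over $A$ as a closed substructure of $M$. Let $G=\Aut(M)$.

\begin{lem}\label{l:generic}\
\begin{enumerate}
\item $M$ is $\aleph_0$-categorical, and $G$ is transitive on $P$.
\item Two incomparable cells have only finitely many points in common.
\item Let $A$ be empty or of the form $\langle c\rangle$, and let $A\subset B\subset M$ with $B$ finite. There is a point outside $B$ whose incident cells in $B$ are exactly those of $A$.
\item Every sort is infinite, and if $t^-=s\in T$, each cell of sort $C_s$ is the parent of infinitely many cells of sort $C_t$.
\item $G$ is oligomorphic.
\end{enumerate}
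\end{lem}
\begin{proof}
(1) Let $A$ be the substructure generated by a finite tuple, and choose a finite $B\leq M$ containing it. Among the substructures between $A$ and $B$ on which $\delta$ is smallest, take a maximal one, $D$. Then $D\leq M$ and $\delta(D)\leq\delta(A)$. The latter is bounded in terms of the sorts of the tuple. By Lemma~\ref{l:bounded} and homogeneity, $G$ has finitely many orbits on each finite product of sorts. Single points are closed, by the same induction as for (a), so $G$ is transitive on $P$.

(2) Let $c,c'$ be incomparable, with $k$ common ancestors. By \eqref{e:sum}, each common point added to $\langle c\rangle\cup\langle c'\rangle$ changes $\delta$ by at most
\[
3^{-k}-4\cdot3^{-k-1}=-3^{-k-1}.
\]
Since $\delta$ is non-negative on finite substructures of $M$, the number of common points is bounded, and the bound depends only on the sorts of $c$ and $c'$.

(3) We may assume that $B\leq M$. Apply the extension property to the free amalgam over $A$ of $B$ and $A\cup\{p\}$, where $p$ is incident to all cells of $A$.

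(4) Argue as in (3), adding a point or a cell to a finite closed set by free amalgamation.

(5) By (3) and the bound in (2), each cell is the only one of its sort incident to some finite set of points. So the action on $P$ embeds $G$ as a closed subgroup of $\operatorname{Sym}(P)$, which is oligomorphic by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:rank}]
Let $U\subset T\cup\{\emptyset\}$ be a well-founded tree whose root has rank $\alpha$, where
\[
\rk(s)=\sup\{\rk(t)+1:t\in U,\ t^-=s\}.
\]
Let $C_U$ be the union of the sorts $C_t$ for $t\in U\setminus\{\emptyset\}$. For $p\in P$, put
\[
x_p=\{p\}\cup\{c\in C_U:p\text{ is incident to }c\}.
\]
Let $X$ be the closure of $\{x_p:p\in P\}$ in the space of subsets of $P\cup C_U$, with the product topology. As $G$ is transitive on $P$, this is a $G$-ambit. The points $x_p$ are isolated.

Any other element of $X$ is a limit of points $x_{p_n}$ with the $p_n$ distinct. It therefore misses $P$ and is closed under parents. By Lemma~\ref{l:generic}(2), it contains no two incomparable cells. Since $U$ is well-founded, it is empty or equal to $\langle c\rangle$ for some $c\in C_U$. All these sets occur, by Lemma~\ref{l:generic}(3). Thus $X$ is countable, with derived set
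\[
X'=\{\emptyset\}\cup\{\langle c\rangle:c\in C_U\}.
\]

We show by induction that $\langle c\rangle$ has Cantor--Bendixson rank $\rk(s)$ in $X'$ when $c\in C_s$. The other elements of its neighbourhood $\{x\in X':c\in x\}$ correspond to descendants of $c$, and so have rank less than $\rk(s)$. On the other hand, by Lemma~\ref{l:generic}(4), for each $t\in U$ with $t^-=s$ the point $\langle c\rangle$ is a limit of distinct points $\langle c'\rangle$ with $c'\in C_t$. This proves the claim. The same argument shows that $\emptyset$ has rank $\alpha$ in $X'$.
\end{proof}

As observed at the end of \cite{BIT}, countable ambits of Roelcke precompact Polish groups are WAP. For infinite $\alpha$, the ambits above are not Hilbert-representable, by \cite[Corollary~4.12]{BIT}.

\noindent\hrulefill

\begin{thebibliography}{BJM89}

\bibitem[AG19]{AG} E. Akin and E. Glasner, \emph{WAP systems and labeled subshifts}, Mem. Amer. Math. Soc. \textbf{262} (2019).

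\bibitem[BIT18]{BIT} I. Ben Yaacov, T. Ibarluc\'ia and T. Tsankov, \emph{Eberlein oligomorphic groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2181--2209; arXiv:1602.05097.

\bibitem[BT16]{BT} I. Ben Yaacov and T. Tsankov, \emph{Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8267--8294.

\bibitem[BJM89]{BJM} J. F. Berglund, H. D. Junghenn and P. Milnes, \emph{Analysis on semigroups}, Wiley, 1989.

\bibitem[Eva02]{Eva} D. M. Evans, \emph{$\aleph_0$-categorical structures with a predimension}, Ann. Pure Appl. Logic \textbf{116} (2002), 157--186.

\bibitem[Fre03]{Fre} D. H. Fremlin, \emph{Measure theory}, vol.~4, Torres Fremlin, 2003.

\bibitem[GM14]{GM} E. Glasner and M. Megrelishvili, \emph{Representations of dynamical systems on Banach spaces}, Recent progress in general topology III, Atlantis Press, 2014, 399--470.

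\bibitem[GW12]{GW} E. Glasner and B. Weiss, \emph{On Hilbert dynamical systems}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 629--642.

\bibitem[How95]{How} J. M. Howie, \emph{Fundamentals of semigroup theory}, Oxford University Press, 1995.

\bibitem[Hru88]{Hru} E. Hrushovski, \emph{A stable $\aleph_0$-categorical pseudoplane}, unpublished notes, 1988.

\bibitem[Meg07]{Meg} M. Megrelishvili, \emph{Topological transformation groups: selected topics}, Open problems in topology II, Elsevier, 2007.

\bibitem[Nam74]{Nam} I. Namioka, \emph{Separate continuity and joint continuity}, Pacific J. Math. \textbf{51} (1974), 515--531.

\bibitem[Pis82]{Pis} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. \textbf{115} (1982), 375--392.

\bibitem[Rud62]{Rud} W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem[Ste75]{Ste} R. C. Steinlage, \emph{On Haar measure in locally compact $T_2$ spaces}, Amer. J. Math. \textbf{97} (1975), 291--307.

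\bibitem[Wag94]{Wag} F. O. Wagner, \emph{Relational structures and dimensions}, Automorphisms of first-order structures, Oxford University Press, 1994, 153--180.

\bibitem[Wes68]{West} T. T. West, \emph{Weakly compact monothetic semigroups of operators in Banach spaces}, Proc. Roy. Irish Acad. Sect. A \textbf{67} (1968), 27--37.

\end{thebibliography}

\end{document}
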